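# A Short Proof of the Ramsey Bound for Monadically Stable Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monadically stable classes of graphs extend nowhere dense classes to the dense setting. Dreier, Mählmann, Mouawad, Siebertz and Vigny used indiscernible sequences to prove that in such a class $R(s,t)\in\mathcal O(t^{s-1-\delta})$, for each fixed $s\ge3$ and some $\delta>0$. We give a short proof from the definitions, using one random sample and a few greedy choices. The same argument gives two strengthenings.

- The bound improves to $R(s,t)\in\mathcal O(t^{1+\epsilon})$ for every $\epsilon>0$. This bound was known as a consequence of a decomposition theorem for monadically stable classes.
- The class only needs to be monadically NIP.

**Keywords.** Monadic stability, monadic NIP, Ramsey numbers, transductions

## 1 Introduction

Nowhere dense classes, due to Nešetřil and Ossona de Mendez [12], are a central model of sparse graphs. Their counterparts among dense graphs come from model theory [2]. A class is *monadically stable* if no first-order formula defines arbitrarily large ladders in colorings of its members. It is *monadically NIP* if no formula defines all graphs in this way. For classes closed under subgraphs the three notions agree [1].

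**Ramsey numbers.** For a class $\mathscr C$, let $R(s,t)$ be the least $n$ such that all members of $\mathscr C$ with at least $n$ vertices have a clique of size $s$ or an independent set of size $t$. The lead result of Dreier, Mählmann, Mouawad, Siebertz and Vigny is the following.

**Theorem 1.1** ([6, Theorem 3.1]). *For every $s\ge3$ and every monadically stable class $\mathscr C$ of $K_s$-free graphs, there are $\delta>0$ and $n_0$ such that all $G\in\mathscr C$ on $n\ge n_0$ vertices have an independent set of at least $n^{\frac1{s-1}+\delta}$ vertices.*

We reprove this theorem with the stronger bound $\Omega(n^{1-\epsilon})$, which was conjectured in [6]. The separate results of [6] on bicliques, regularity and kernels are not treated here.

**Earlier proofs.** The proof in [6] rests on three substantial theorems. One is the extraction of polynomially long indiscernible sequences by Malliaris and Shelah [11]. The other two, from [8], describe how vertices attach to such sequences and to families of disjoint balls.

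Braunfeld, Nešetřil, Ossona de Mendez and Siebertz [3] later partitioned the graphs of a monadically stable class into $\mathcal O(n^\epsilon)$ parts of bounded shrubdepth. This implies the conjectured bound. Their proof uses quasi-bush representations and builds on the work of [4] on neighborhood complexity and neighborhood covers.

Monadically NIP classes are now also known to have almost linear neighborhood complexity [5] and almost bounded merge-width [7]. The second result relies on the first. The first uses an induction on VC-dimension, a theorem on induced subdivisions, and the neighborhood complexity of nowhere dense classes. Our proof needs none of these structure theorems.

Independent sets of size $n^{1-o(1)}$ in $K_s$-free graphs are also known under other hypotheses. Nguyen, Scott and Seymour [13] exclude all induced subdivisions of a fixed graph, and Tomon [15] assumes degree-boundedness. A monadically stable class need not satisfy either hypothesis. We know only the statement of [15] and have not compared its proof with ours.

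**The new proof.** We show that the clique number drops on some set of $\Omega(n^{1-\epsilon})$ vertices. Sample a set of centers and keep vertices adjacent to exactly one center. This gives disjoint stars. Among the edges between different stars, take a maximal induced matching that uses each pair of stars at most once.

The matching defines a graph $H$ on the centers. One formula defines every subgraph of $H$, which forces $H$ to be sparse. We can therefore afford to delete the vertices that the matching blocks. By maximality, all remaining edges between stars follow edges of $H$. A color class of $H$ then selects stars with no edges between their remaining leaves, and every clique among these leaves extends by a center.

**Sources of the ideas.** Sampling to obtain unique neighbors appears in [4, Lemma 10], and both [4] and [5] finish by transducing a sparse class. Mutually sparse stars, joined by a maximal family of pairwise nonadjacent paths, appear in [13], with a bounded number of stars and paths of polylogarithmic length. Both [6] and [13] use induction on the clique number.

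Our contribution is to handle all sampled stars at once. We sample at a slightly reduced rate, so that the sparsity of $H$ pays for the entire matching.

## 2 Preliminaries

**Graphs.** Graphs are finite and simple, and classes are closed under isomorphism. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. A class is *monotone* if it is closed under subgraphs. The *$1$-subdivision* of a graph is obtained by placing one new vertex on each edge.

Deleting vertices of minimum degree one at a time gives the following standard fact.

> $(*)$ If every nonempty subgraph of $H$ has a vertex of degree at most $D$, then $H$ has at most $D|V(H)|$ edges and a proper coloring with $\lfloor D\rfloor+1$ colors.

**Monadic stability.** A *transduction* is given by first-order formulas $\nu(x)$ and $\varphi(x,y)$ over graphs with finitely many unary predicates, where $\varphi$ is symmetric and irreflexive. On input $G$, it interprets the predicates as arbitrary vertex sets. It then outputs the graph with vertices defined by $\nu$ and edges defined by $\varphi$.

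A class $\mathscr C$ *transduces* $\mathscr D$ if a single transduction produces every member of $\mathscr D$ from some member of $\mathscr C$. This relation is transitive, by substitution of formulas.

A class is *monadically NIP* if it does not transduce the class of all graphs. It is *monadically stable* if it does not transduce the class of *ladders*, the bipartite graphs on $a_1,\dots,a_m,b_1,\dots,b_m$ with edges $a_ib_j$ for $i\le j$. We use two immediate consequences.

- Every monadically stable class is monadically NIP.
- Every class transduced by a monadically NIP class is monadically NIP.

The transductions of [6] may also copy vertices. Ours are special cases of theirs, so a class that is monadically stable in their sense is also monadically stable in ours.

**Monotone classes.** The next lemma is known. It follows from [1] and the edge bound for nowhere dense classes [9, 10, 12]. To keep the paper self-contained we include a proof, which is a variant of Dvořák's densification argument [9] (see also [14]).

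**Lemma 2.1.** *Let $\mathscr D$ be a monotone, monadically NIP class and let $j\ge1$ be an integer. There is $c\ge1$ such that every graph in $\mathscr D$ with $n\ge1$ vertices has a vertex of degree at most $cn^{1/j}$.*

*Proof.* We use induction on $j$, for all classes at once. The case $j=1$ is trivial.

For the step from $j$ to $j+1$, let $\mathscr D'$ be the class of graphs whose $1$-subdivision lies in $\mathscr D$. This class is monotone. It is transduced by $\mathscr D$: mark the original vertices and join those with a common neighbor. Hence $\mathscr D'$ is monadically NIP. In particular it omits some graph, and therefore some clique $K_h$ with $h\ge2$. Let $c'$ be the constant for $\mathscr D'$ and $j$. We show that $c=16hc'$ works for $\mathscr D$ and $j+1$.

Let $H\in\mathscr D$ have $n$ vertices and minimum degree $d$. We may assume $d\ge16h$. We grow a set $X$, initially empty, and call a vertex *saturated* if it has at least $h$ neighbors in $X$.

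Suppose that more than $n/2$ vertices are unsaturated. Each has at least $d/2$ neighbors outside $X$, so some vertex outside $X$ is adjacent to at least $d/4$ of them. Add it to $X$ and repeat. Each step increases
$$\sum_{v\in V(H)}\min\{h,\,|N(v)\cap X|\}$$
by at least $d/4$, and this sum never exceeds $hn$. So the process ends with $|X|\le4hn/d\le n/4$, and then at least $n/4$ saturated vertices lie outside $X$.

Go through these vertices and assign to each a pair of its neighbors in $X$ that has not yet been assigned. This is always possible. Otherwise, $h$ neighbors of the current vertex in $X$, together with the owners of their pairs, would give a $1$-subdivision of $K_h$ as a subgraph of $H$, contrary to $K_h\notin\mathscr D'$.

The assigned pairs are the edges of a graph on $X$, and this graph belongs to $\mathscr D'$. By induction and $(*)$,
$$\frac n4\le c'|X|^{1+1/j}\le c'\Big(\frac{4hn}d\Big)^{1+1/j}.$$
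Rearranging gives $d\le4h(4c')^{j/(j+1)}n^{1/(j+1)}\le cn^{1/(j+1)}$. ∎

## 3 Ramsey numbers in monadically NIP classes

We prove the following strengthening of Theorem 1.1.

**Theorem 3.1.** *Let $s\ge2$, let $0<\epsilon<1$, and let $\mathscr C$ be a monadically NIP class of $K_s$-free graphs. Every $n$-vertex graph in $\mathscr C$ has an independent set of size $\Omega_{\mathscr C,s,\epsilon}(n^{1-\epsilon})$.*

**Remark 3.2.** For $s\ge3$ we have $\frac1{s-1}+\frac14\le\frac34$. So Theorem 3.1 with $\epsilon=1/8$ gives Theorem 1.1 with $\delta=1/4$.

To bound Ramsey numbers in any monadically NIP class, apply Theorem 3.1 to its $K_s$-free members. Those with no independent set of size $t$ have $\mathcal O(t^{1/(1-\epsilon)})$ vertices. As $\epsilon$ is arbitrary, $R(s,t)\in\mathcal O(t^{1+\epsilon})$ for every $\epsilon>0$.

The theorem follows by applying the next lemma $s-2$ times.

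**Lemma 3.3.** *Let $s\ge3$, let $0<\epsilon<1$, and let $\mathscr C$ be a monadically NIP class of $K_s$-free graphs. Every $n$-vertex graph in $\mathscr C$ has a $K_{s-1}$-free induced subgraph on $\Omega_{\mathscr C,\epsilon}(n^{1-\epsilon})$ vertices.*

*Proof.* For disjoint vertex sets $X,Z$ of a graph $G$, define a graph $G_{X,Z}$ on $X$ by joining distinct $x,y$ whenever $G$ has a path $x,u,v,y$ with $u,v\in Z$. This is a transduction with two predicates.

Let $\mathscr D$ consist of the graphs $H$ such that every subgraph of $H$, including $H$ itself, has the form $G_{X,Z}$ for some $G\in\mathscr C$. Then $\mathscr D$ is monotone and is transduced by $\mathscr C$, so Lemma 2.1 applies to it.

Fix $G\in\mathscr C$ with $n\ge1$ vertices. By Lemma 2.1 with $j=\lceil3/\epsilon\rceil$ and by $(*)$, there is a positive integer $k\in\mathcal O_{\mathscr C,\epsilon}(n^{\epsilon/3})$ such that every $H\in\mathscr D$ with at most $n$ vertices satisfies
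$$|E(H)|\le k|V(H)|\qquad\text{and}\qquad\chi(H)\le k.\tag{1}$$

Put $L=2+\log_2n$. Group the vertices of $G$ by degree, using the ranges $\{0\},[1,2),[2,4),\dots$. Some group $Y$ has at least $n/L$ vertices. If they are isolated, we are done. Otherwise there is $d\ge1$ such that every vertex of $Y$ has degree in $[d,2d)$ in $G$.

**Sampling stars.** Set
$$q=\frac1{128kL}\qquad\text{and}\qquad p=\frac qd.$$
Let $X$ contain each vertex of $G$ independently with probability $p$. Let $U$ be the set of vertices $u\in Y\setminus X$ with exactly one neighbor in $X$. We call this neighbor the *center* of $u$ and denote it by $x_u$.

Two vertices of $U$ *conflict* if they are adjacent and have different centers. Let $W$ be the set of vertices of $U$ that conflict with at most $8qd$ vertices.

**Claim 3.4.** *Each $u\in Y$ belongs to $W$ with probability at least $q/4$.*

*Proof.* Fix a neighbor $x$ of $u$. The event $X\cap N[u]=\{x\}$ has probability
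$$p(1-p)^{\deg(u)}\ge p(1-2q)\ge p/2.$$
Condition on this event, so that $u\in U$ and $x_u=x$. A neighbor $v$ of $u$ can conflict with $u$ only if $v\in Y$ and $X$ meets $N(v)\setminus N[u]$. The conditioning does not affect vertices outside $N[u]$, so this has probability at most $2dp=2q$.

The conditional expected number of vertices conflicting with $u$ is therefore at most $4qd$. By Markov's inequality, $u\in W$ with conditional probability at least $1/2$. There are at least $d$ choices of $x$, and their events are disjoint. Hence $\Pr(u\in W)\ge dp/4=q/4$. ◁

Since $\mathbb E|X|=qn/d$, the claim gives
$$\mathbb E\big[\,|W|-16qdk|X|\,\big]\ge\frac{qn}{4L}-16q^2kn=\frac{qn}{8L}.$$
Fix an outcome with
$$|W|-16qdk|X|\ge\frac{qn}{8L}.\tag{2}$$

**Choosing a matching.** Let $M$ be an inclusion-maximal set of edges $uv$, each joining two conflicting vertices of $W$, such that

- (a) different edges $uv\in M$ have different pairs of centers $\{x_u,x_v\}$, and
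- (b) no end of an edge of $M$ conflicts with an end of another edge of $M$.

Let $H$ be the graph on $X$ with edges $x_ux_v$ for $uv\in M$. By (a), its edges correspond bijectively to those of $M$.

**Claim 3.5.** *The graph $H$ belongs to $\mathscr D$.*

*Proof.* Let $H'$ be a subgraph of $H$. Let $M'\subseteq M$ correspond to $E(H')$, and let $Z$ be the set of ends of the edges in $M'$. We check that $H'=G_{V(H'),Z}$.

Every edge of $H'$ comes from a path $x_u,u,v,x_v$ with $uv\in M'$. Conversely, consider a path $x,u,v,y$ in $G$ with distinct $x,y\in V(H')$ and $u,v\in Z$. Each of $u,v$ has only one neighbor in $X$, so $x=x_u$ and $y=x_v$. Thus $u$ and $v$ conflict. By (b) they are the ends of a single edge of $M'$, so $xy\in E(H')$. ◁

**Removing the conflicts.** By Claim 3.5 and (1), we have $|M|\le k|X|$, and $H$ has a proper $k$-coloring.

Delete from $W$ every vertex that conflicts with an end of an edge of $M$. All these ends lie in $W$, so at most $2|M|\cdot8qd\le16qdk|X|$ vertices are deleted. By (2), the remaining set $W'$ has at least $qn/(8L)$ vertices.

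If $u,v\in W'$ conflict, then $x_ux_v\in E(H)$. Otherwise we could add $uv$ to $M$ without violating (a) or (b). Now give each $u\in W'$ the color of its center. Conflicting vertices receive different colors. So a largest color class $S$ contains no conflicting pair, and
$$|S|\ge\frac{qn}{8kL}=\frac n{(32kL)^2}\in\Omega_{\mathscr C,\epsilon}(n^{1-\epsilon}).$$

Adjacent vertices of $S$ have the same center. Hence a clique of size $s-1$ in $S$, together with its common center, would form a $K_s$ in $G$. It follows that $G[S]$ is $K_{s-1}$-free. ∎

*Proof of Theorem 3.1.* We use induction on $s$. For $s=2$ the graphs have no edges.

For $s\ge3$, let $\mathscr C'$ be the class of $K_{s-1}$-free induced subgraphs of members of $\mathscr C$. It is transduced by $\mathscr C$, so it is monadically NIP. By Lemma 3.3, every $n$-vertex graph in $\mathscr C$ has an induced subgraph in $\mathscr C'$ on $\Omega(n^{1-\epsilon/2})$ vertices. By induction, applied to $\mathscr C'$ and $\epsilon/2$, this subgraph has an independent set of size $\Omega(n^{(1-\epsilon/2)^2})$. Since $(1-\epsilon/2)^2\ge1-\epsilon$, the theorem follows. ∎
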